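\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\area}{area}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\chz}{c_{HZ}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Subadditivity of symplectic capacity on the four-dimensional ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akopyan, Karasev, and Petrov conjectured that symplectic capacity is subadditive under coverings of a convex body by convex bodies. We prove this for arbitrary convex coverings of the ball in $\R^4$, and more generally of any $S^1$-invariant convex body in $\C^2$.

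The proof rests on a principle valid in all dimensions: a measure bounded by the capacity on linear symplectic cylinders is bounded by the Hofer--Zehnder capacity on all convex bodies. We also show that every convex body $C$ can be covered by linear symplectic cylinders of total capacity at most $5\chz(C)$, we find the sharp constant for fractional coverings of the ball in every dimension, and we prove Bang's conjecture for two-level planks.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Planks and the subadditivity conjecture}

A \emph{plank} is the closed region between two parallel hyperplanes. Bang~\cite{bang} proved that planks covering a convex body $K$ have total width at least the width of $K$. He asked whether their widths, each divided by the width of $K$ in the same direction, always add up to at least $1$. Ball~\cite{ball1991} confirmed this for centrally symmetric $K$. For a general body in $\R^d$, Bakaev and Yehudayoff~\cite{by} recently obtained the lower bound $2/(1+\sqrt d)$. Ball~\cite{ball2001} also found a complex version: if the unit ball of $\C^n$ is covered by the $r_i$-neighborhoods of complex hyperplanes through the origin, then $\sum r_i^2\ge 1$.

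Akopyan, Karasev, and Petrov observed that both theorems of Ball would follow from one statement in symplectic geometry. We formulate it for the Hofer--Zehnder capacity $\chz$.

\begin{conjecture}[{\cite[Conjecture~1.1]{akp}}]
\label{conjecture:sub}
For convex bodies $K\subset K_1\cup\dots\cup K_N$ in $\R^{2n}$,
\[
\chz(K)\le \chz(K_1)+\dots+\chz(K_N).
\]
\end{conjecture}

They verified it for a ball cut in two by a hyperplane, and showed by examples that the convexity of the pieces cannot be dropped. Haim-Kislev~\cite{hk} extended the hyperplane case to every convex body $K$. Glazyrin, Karasev, and Polyanskii~\cite[Corollary~1.6]{gkp} treated coverings of the ball by unitary cylinders with arbitrary cross-sections. In these results the covering has a special form. For $N$ arbitrary convex bodies covering the unit ball, Kadets' theorem on inradii~\cite{kadets2005} gives $\sum\chz(K_i)\ge\pi/N$, whereas the conjecture predicts $\pi$.

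\subsection{Results}

Our main result settles the conjecture for the ball in the first nontrivial dimension, with no restriction on the number, shape, or position of the pieces.

\begin{theorem}
\label{theorem:main}
Let $K\subset\C^2$ be a convex body invariant under the rotations $x\mapsto e^{it}x$, for example a ball, a standard ellipsoid, or a polydisc. If convex bodies $K_1,\dots,K_N$ cover $K$, then
\[
\sum_i\chz(K_i)\ge\chz(K).
\]
The same holds for the displacement energy and for the cylindrical capacity.
\end{theorem}

The oldest argument in the subject, due to Moese~\cite{moese}, bounds the width of a plank by the area that it cuts from a sphere. We show that the capacity of \emph{any} convex body has a bound of this kind. Let $\sigma$ be the uniform probability measure on the unit sphere $S^{2n-1}\subset\R^{2n}$.

\begin{theorem}
\label{theorem:sphere}
For $n\ge2$ and every convex body $C\subset\R^{2n}$,
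\[
\chz(C)\ge\frac{\pi}{n-1}\,\sigma(C\cap S^{2n-1}).
\]
The constant is best possible for every $n$.
\end{theorem}

For $n=2$ the constant is $\pi$, the capacity of the unit ball, and this is what gives Theorem~\ref{theorem:main}. For cylinders the inequality is elementary. The work lies in passing from cylinders to general convex bodies, which the next two theorems do in every dimension. An \emph{elliptic cylinder} is an affine symplectic image of $B^2(r)\times\R^{2n-2}$, and its capacity is $\pi r^2$.

\begin{theorem}
\label{theorem:measure}
Let $\mu$ be a finite Borel measure on $\R^{2n}$ such that $\mu(Z)\le\chz(Z)$ for every elliptic cylinder $Z$. Then $\mu(C)\le\chz(C)$ for every convex body $C$.
\end{theorem}

\begin{theorem}
\label{theorem:cover}
Every convex body $C\subset\R^{2n}$ can be covered by finitely many elliptic cylinders $Z_j$ with $\sum_j\chz(Z_j)\le5\,\chz(C)$.
\end{theorem}

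For centrally symmetric $C$, Gluskin and Ostrover~\cite{go} showed that a single linear cylinder suffices, up to a universal factor. Theorem~\ref{theorem:cover} needs no symmetry. It shows that Conjecture~\ref{conjecture:sub} and its version for coverings by cylinders~\cite[Conjecture~4.2]{akp} are equivalent up to the factor $5$, for each body $K$ separately.

We do not settle Conjecture~\ref{conjecture:sub} for the ball when $n\ge3$, and we make no claim about it for general bodies $K$. We also do not settle Bang's conjecture, although we prove a new case of it in all dimensions (Theorem~\ref{theorem:two-level}).

\subsection{The method}

We span a closed characteristic of $\partial C$ by a harmonic disc and apply the Alexandrov--Bakelman--Pucci argument to the \emph{conjugate} harmonic disc. Conjugation turns tangential derivatives on the boundary into normal derivatives, so the normals of $C$ along the characteristic become Neumann data.

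The use of a Neumann problem follows Cabr\'e's proof of the isoperimetric inequality~\cite{cabre} and, most closely, Brendle's proof for minimal submanifolds~\cite{brendle}. Brendle's inequality is sharp in codimension two because of the same property of spheres that singles out $\R^4$ here.

\subsection{Organization of the paper}

Section~\ref{section:prelim} collects the facts about capacities that we need. Section~\ref{section:disc} constructs the disc. In Section~\ref{section:cylinders} we prove Theorems~\ref{theorem:measure} and~\ref{theorem:cover}. In Section~\ref{section:ball} we prove Theorems~\ref{theorem:main} and~\ref{theorem:sphere} and discuss higher dimensions. Section~\ref{section:bang}, which is independent of the rest, concerns Bang's problem itself.

\section{Cylinders and closed characteristics}
\label{section:prelim}

We identify $\R^{2n}$ with $\C^n$, write $J$ for the multiplication by $i$, and put $\omega(p,q)=\langle Jp,q\rangle$. A convex body is a compact convex set with nonempty interior. The capacity $\chz$ is monotone, symplectically invariant, and homogeneous of degree $2$. It does not exceed the displacement energy or the cylindrical capacity. On a ball or a cylinder of radius $r$ all three equal $\pi r^2$. See~\cite{hz} for these facts.

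Let $p,q\in\R^{2n}$ satisfy $\omega(p,q)\ne0$, and put $Lx=(\langle p,x\rangle,\langle q,x\rangle)\in\R^2$. The two components of $L$ have constant Poisson bracket $\pm\omega(p,q)$. After rescaling, they therefore form a conjugate pair in a linear symplectic coordinate system. Hence, for $y\in\R^2$ and $r>0$,
\begin{equation}
\label{equation:cylinder}
Z=\{x:|Lx-y|\le r\}\quad\text{is an elliptic cylinder with}\quad\chz(Z)=\frac{\pi r^2}{|\omega(p,q)|}.
\end{equation}
Every elliptic cylinder has this form.

Let $C$ be a smooth strictly convex body. A \emph{closed characteristic} on $\partial C$ is a smooth loop $\gamma:\R/2\pi\mathbb Z\to\partial C$ with $\gamma'=J\nu$, where $\nu(\theta)$ is an outer normal to $C$ at $\gamma(\theta)$, not necessarily of unit length. Its \emph{action} is the positive number
\begin{equation}
\label{equation:action}
\frac12\int_0^{2\pi}\omega(\gamma,\gamma')\,d\theta=\frac12\int_0^{2\pi}\langle\gamma,\nu\rangle\,d\theta .
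\end{equation}
The only deep symplectic result that we use is the following.

\begin{theorem}[Hofer, Zehnder {\cite[Section~3.5]{hz}}]
\label{theorem:hz}
For a smooth strictly convex body $C$, the least action of a closed characteristic on $\partial C$ is attained and equals $\chz(C)$.
\end{theorem}

Any convex body $C$ with the origin in its interior lies in a smooth strictly convex body $C'\subset(1+\delta)C$, for every $\delta>0$. Thus $C$ can be enlarged to a smooth strictly convex body with an arbitrarily small increase of capacity.

\section{A harmonic disc attached to a closed characteristic}
\label{section:disc}

Let $D\subset\R^2$ be the open unit disc, with Cartesian coordinates $w=(w_1,w_2)$ and polar coordinates $(r,\theta)$. In this section and the next, subscripts $1,2,r,\theta$ on maps denote partial derivatives.

\begin{lemma}
\label{lemma:disc}
Let $C\subset\R^{2n}$ be a convex body and let $\epsilon>0$. There are a smooth harmonic map $X:\overline D\to\R^{2n}$, a smooth function $u:\overline D\to\R$, and a compact set $S\subset D$ such that the functions
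\[
b=\omega(X_1,X_2),\qquad\rho=\Delta u,\qquad F_x=u-\langle x,X\rangle\quad(x\in\R^{2n})
\]
have the following properties.
\begin{enumerate}
\item $b\ne0$ on $S$, $\rho\ge0$ everywhere, and $\rho=0$ outside $S$.
\item $\displaystyle\int_S\frac{\rho^2}{4|b|}\,dw\le\chz(C)+\epsilon$.
\item For every $x\in C$, the minimum of $F_x$ over $\overline D$ is attained at a point of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarging $C$ and halving $\epsilon$, we may assume that $C$ is smooth and strictly convex. By Theorem~\ref{theorem:hz}, there is a closed characteristic $\gamma$, $\gamma'=J\nu$, of action $a=\chz(C)$. Put $h=\langle\gamma,\nu\rangle$. By convexity and~\eqref{equation:action},
\begin{equation}
\label{equation:support}
\langle x,\nu(\theta)\rangle\le h(\theta)\quad\text{for all }x\in C,\qquad\int_0^{2\pi}h\,d\theta=2a .
\end{equation}

Let $Y:\overline D\to\R^{2n}$ be the harmonic extension of the loop $-J\gamma$. Let $X$ be its componentwise harmonic conjugate, with the sign chosen so that
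\[
X_1=Y_2,\qquad X_2=-Y_1 .
\]
Both maps are smooth up to the boundary, since $\gamma$ is smooth. On $\partial D$ we have
\begin{equation}
\label{equation:neumann}
X_r=Y_2\cos\theta-Y_1\sin\theta=Y_\theta=-J\gamma'=\nu .
\end{equation}
Moreover, $b=\omega(Y_2,-Y_1)=\omega(Y_1,Y_2)$, so Stokes' formula gives
\[
\int_Db\,dw=\frac12\int_0^{2\pi}\omega(Y,Y_\theta)\,d\theta=\frac12\int_0^{2\pi}\langle\gamma,\nu\rangle\,d\theta=a .
\]
In particular, $\int_D|b|\,dw\ge a$.

Fix $\delta\in(0,a)$. Choose a smooth function $\chi$ with values in $[0,1]$, whose support $S$ is a compact subset of the open set $\{w\in D:b(w)\ne0\}$, such that
\[
m:=\int_D\chi|b|\,dw>a-\delta .
\]
The function
\[
\rho=\frac{2a+2\pi\delta}{m}\,\chi|b|
\]
is smooth and nonnegative, and $\int_D\rho\,dw=\int_0^{2\pi}(h+\delta)\,d\theta$ by~\eqref{equation:support}. Hence the Neumann problem
\[
\Delta u=\rho\quad\text{in }D,\qquad u_r=h+\delta\quad\text{on }\partial D
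\]
has a solution $u$ that is smooth on $\overline D$. Property (1) is clear. Since $\chi^2\le\chi$,
\[
\int_S\frac{\rho^2}{4|b|}\,dw=\frac{(a+\pi\delta)^2}{m^2}\int_S\chi^2|b|\,dw\le\frac{(a+\pi\delta)^2}{a-\delta},
\]
which gives (2) when $\delta$ is small.

Now let $x\in C$. By~\eqref{equation:support} and~\eqref{equation:neumann}, the outward derivative of $F_x$ on $\partial D$ is
\[
h+\delta-\langle x,\nu\rangle\ge\delta>0 .
\]
Therefore the set $M$ of minimum points of $F_x$ is a nonempty compact subset of the open disc $D$. Since $X$ is harmonic, $\Delta F_x=\rho$. If $M$ were disjoint from $S$, then $F_x$ would be harmonic near every point of $M$, and $M$ would be open by the minimum principle. But $D$ has no nonempty compact open subset. This proves (3).
\end{proof}

\begin{remark}
The loop $-J\gamma$, whose velocities are the normals of $C$, is the one that appears in Clarke's dual action principle~\cite{clarke}. The disc $X$ need not be conformal, immersed, or contained in $C$.
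\end{remark}

\section{From cylinders to convex bodies}
\label{section:cylinders}

Fix $C$ and $\epsilon$, and take $X,u,S$ from Lemma~\ref{lemma:disc}. Choose an open set $U\supset S$ whose closure lies in $\{w\in D:b(w)\ne0\}$. The gradient
\[
\nabla F_x(w)=\nabla u(w)-\bigl(\langle x,X_1(w)\rangle,\langle x,X_2(w)\rangle\bigr)
\]
is an affine function of $x$. Hence by~\eqref{equation:cylinder}, for $w\in U$ and $t>0$, the set
\begin{equation}
\label{equation:family}
Z(w,t)=\{x:|\nabla F_x(w)|\le t\}\quad\text{is an elliptic cylinder of capacity}\quad\frac{\pi t^2}{|b(w)|}.
\end{equation}

For $x\in C$, let $w_x\in S$ be a minimum point of $F_x$, and let $H_x$ be the Hessian of $F_x$ at $w_x$. It is a positive semidefinite $2\times2$ matrix. Its trace is $\rho(w_x)$, because $X$ is harmonic. Thus
\begin{equation}
\label{equation:hessian}
\nabla F_x(w_x)=0,\qquad\det H_x\le\frac{\rho(w_x)^2}{4},\qquad\|H_x\|\le\rho(w_x).
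\end{equation}

\subsection{Measures}

We show that the cylinders $Z(w,t)$, suitably weighted, cover every point of $C$ with weight at least $1$ in the limit $t\to0$.

\begin{proof}[Proof of Theorem~\ref{theorem:measure}]
Put $g=\rho^2/4+\eta$, where $\eta>0$ is so small that
\begin{equation}
\label{equation:g}
\int_U\frac{g}{|b|}\,dw\le\chz(C)+2\epsilon .
\end{equation}
This is possible by Lemma~\ref{lemma:disc}, since $1/|b|$ is bounded on $U$. For $t>0$ define
\[
\Phi_t(x)=\frac1{\pi t^2}\int_Ug(w)\,\mathbf 1_{Z(w,t)}(x)\,dw .
\]

Fix $x\in C$ and substitute $w=w_x+tv$:
\[
\Phi_t(x)=\frac1\pi\int_{\{v\,:\,w_x+tv\in U\}}g(w_x+tv)\;\mathbf 1\bigl[\,|\nabla F_x(w_x+tv)|\le t\,\bigr]\,dv .
\]
We have $\nabla F_x(w_x+tv)/t\to H_xv$ as $t\to0$. So for every $v$ with $|H_xv|<1$, the integrand tends to $g(w_x)$. By Fatou's lemma,
\[
\liminf_{t\to0}\Phi_t(x)\ge\frac{g(w_x)}{\pi}\,\area\{v:|H_xv|<1\}.
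\]
If $\det H_x=0$, the right side is infinite, since $g>0$. Otherwise it equals $g(w_x)/\det H_x$, which is at least $1$ by~\eqref{equation:hessian}. Hence $\liminf_{t\to0}\Phi_t\ge1$ everywhere on $C$.

On the other hand, Tonelli's theorem, the assumption on $\mu$, and~\eqref{equation:family} give, for every $t$,
\[
\int\Phi_t\,d\mu=\frac1{\pi t^2}\int_Ug(w)\,\mu(Z(w,t))\,dw\le\int_U\frac g{|b|}\,dw .
\]
Applying Fatou's lemma to $\mu$ along $t=1/k$, and using~\eqref{equation:g}, we get $\mu(C)\le\chz(C)+2\epsilon$. It remains to let $\epsilon\to0$.
\end{proof}

\subsection{Finite coverings}

To obtain an actual covering, we use the bound on $\|H_x\|$ in place of the bound on $\det H_x$.

\begin{proof}[Proof of Theorem~\ref{theorem:cover}]
Tile the plane by regular hexagons of circumradius $s$, each of area $\frac{3\sqrt3}{2}s^2$. Let $\mathcal Q$ be the finite set of hexagons meeting $S$, and write $w_Q$ for the center of $Q\in\mathcal Q$. For small $s$ all these hexagons lie in $U$.

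The third derivatives of $F_x$ are bounded on $\overline D$, uniformly in $x\in C$, and $\rho$ is Lipschitz. So Taylor's formula and~\eqref{equation:hessian} provide a constant $A>0$, independent of $x$ and $s$, such that $w_x\in Q$ implies
\[
|\nabla F_x(w_Q)|\le\rho(w_Q)\,s+As^2 .
\]
Thus the cylinders $Z\bigl(w_Q,\rho(w_Q)s+As^2\bigr)$, $Q\in\mathcal Q$, cover $C$. By~\eqref{equation:family}, their total capacity is
\[
\sum_{Q\in\mathcal Q}\pi s^2\,\frac{(\rho(w_Q)+As)^2}{|b(w_Q)|}.
\]
This is a Riemann sum, and as $s\to0$ it tends to
\[
\frac{2\pi}{3\sqrt3}\int_S\frac{\rho^2}{|b|}\,dw\le\frac{8\pi}{3\sqrt3}\,\bigl(\chz(C)+\epsilon\bigr).
\]
Since $8\pi/(3\sqrt3)<4.84$, it suffices to take $\epsilon$ and then $s$ small enough.
\end{proof}

\section{Covering the ball}
\label{section:ball}

\subsection{The spherical measure of a convex body}

\begin{proof}[Proof of Theorem~\ref{theorem:sphere}]
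The orthogonal projection of $\sigma$ to any two-dimensional subspace has density
\begin{equation}
\label{equation:archimedes}
\frac{n-1}{\pi}\,(1-|y|^2)^{n-2}\le\frac{n-1}{\pi}
\end{equation}
on the unit disc. The cylinder $Z$ in~\eqref{equation:cylinder} is the preimage, under the orthogonal projection to the span of $p$ and $q$, of an ellipse of Euclidean area $\pi r^2/|p\wedge q|$. If $q'$ is the component of $q$ orthogonal to $p$, then
\[
|\omega(p,q)|=|\langle Jp,q'\rangle|\le|p|\,|q'|=|p\wedge q| .
\]
So the area of this ellipse is at most $\chz(Z)$, and $\sigma(Z)\le\frac{n-1}\pi\chz(Z)$. The inequality now follows from Theorem~\ref{theorem:measure} with $\mu=\frac{\pi}{n-1}\sigma$.

For sharpness, take $C=\{z\in\C^n:|z|\le1,\ |z_1|\le\delta\}$. Its capacity is at most $\pi\delta^2$, while
\[
\sigma(C\cap S^{2n-1})=1-(1-\delta^2)^{n-1}\sim(n-1)\delta^2\quad\text{as }\delta\to0. \qedhere
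\]
\end{proof}

\begin{remark}
The standard Gaussian measure on $\R^{2n}$ has two-dimensional marginal densities at most $1/(2\pi)$. The same proof therefore shows that $\chz(C)$ is at least $2\pi$ times the Gaussian measure of $C$, for every convex body $C$ in every dimension.
\end{remark}

\subsection{Dimension four}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We first recall why all the capacities agree on $K$; see also~\cite{ghr}. By averaging over the rotations, the origin lies in the interior of $K$. Rescale so that the largest ball centered at the origin and contained in $K$ is the unit ball $B$. Apply a unitary map so that $(1,0)\in\partial K$. A supporting hyperplane of $K$ at this point also supports $B$, so $K\subset\{\operatorname{Re}z_1\le1\}$. The invariance of $K$ then gives
\[
B\subset K\subset\{|z_1|\le1\}.
\]
Hence the Hofer--Zehnder capacity, the displacement energy, and the cylindrical capacity of $K$ all equal $\pi$.

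The bodies $K_i$ cover $S^3$, so Theorem~\ref{theorem:sphere} with $n=2$ yields
\[
\sum_i\chz(K_i)\ge\pi\sum_i\sigma(K_i\cap S^3)\ge\pi .
\]
The other two invariants of each $K_i$ are at least $\chz(K_i)$, so the inequality holds for them as well.
\end{proof}

Note that we only used that the \emph{sphere} is covered.

\begin{example}
Let $A$ be a convex body in the unit disc of $\C$, and let $C_A=B\cap(A\times\C)\subset\C^2$. By~\eqref{equation:archimedes}, $\pi\sigma(C_A\cap S^3)=\area A$, while $\chz(C_A)\le\area A$. So Theorem~\ref{theorem:sphere} is an equality for $C_A$, and every partition of the disc into convex pieces gives equality in Theorem~\ref{theorem:main}. For $n=2$ this contains the computation of~\cite[Lemma~5.4]{akp} for a hyperplane cut. Another equality case is the covering of $B$ by its intersections with $\{|z_1|^2\le\lambda\}$ and $\{|z_2|^2\le1-\lambda\}$, for $0<\lambda<1$.
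\end{example}

\subsection{Fractional coverings and higher dimensions}

In every dimension we obtain the exact constant for weighted coverings.

\begin{corollary}
\label{corollary:fractional}
Let $n\ge2$. Suppose that convex bodies $K_i\subset\R^{2n}$ and weights $t_i\ge0$ satisfy $\sum_it_i\mathbf 1_{K_i}\ge1$ on the unit ball $B$. Then
\[
\sum_it_i\,\chz(K_i)\ge\frac{\pi}{n-1},
\]
and the constant cannot be increased.
\end{corollary}

\begin{proof}
The inequality follows by integrating against $\sigma$ and applying Theorem~\ref{theorem:sphere}.

For sharpness, write $(x,v)$ for the Hermitian product, fix $\delta\in(0,1)$, and put $p=1-(1-\delta^2)^{n-1}$. For every $x\in B$, the set of unit vectors $v$ with $|(x,v)|\le\delta$ has $\sigma$-measure at least $p$. Partition $S^{2n-1}$ into finitely many Borel sets $E_i$ of diameter at most $\delta^2$, choose $v_i\in E_i$, and put
\[
K_i=\{x\in B:|(x,v_i)|\le\delta+\delta^2\},\qquad t_i=\sigma(E_i)/p .
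\]
Then $\sum t_i\mathbf 1_{K_i}\ge1$ on $B$, and $\sum t_i\chz(K_i)\le\pi(\delta+\delta^2)^2/p$. The last expression tends to $\pi/(n-1)$ as $\delta\to0$.
\end{proof}

Thus dimension four is the exact limit of Moese's method: for $n\ge3$, no single measure can prove Conjecture~\ref{conjecture:sub} for the ball.

\begin{remark}
What remains in higher dimensions is, up to the factor $5$, a question of Euclidean geometry. Suppose that orthogonal cylinders with two-dimensional bases covering the unit ball always have total base area at least $\pi$. Then Theorem~\ref{theorem:cover} and the area comparison in the proof of Theorem~\ref{theorem:sphere} give $\sum\chz(K_i)\ge\pi/5$ for all convex coverings of the ball, independently of $n$.

This supposition is the case $k=2$ of~\cite[Conjecture~8.4]{akp}, which asserts that cylinders with $k$-dimensional bases covering the unit ball of $\R^d$ have total base volume at least that of the unit $k$-ball. That conjecture is known for $k=1$ and for $d-k\le2$, see~\cite{akp}. It fails whenever $j=\min(k,d-k)\ge3$, by a finite-dimensional analogue of an example of Kadets~\cite{kadets2004}. Indeed, write $\R^d=\R^{d-2j}\oplus\R^j\oplus\R^j$ with coordinates $(x_0,x_1,x_2)$. For $i=1,2$, take the cylinders $\{|x_0|^2+2|x_i|^2\le1\}$ if $j<k$, and $\{2|x_i|^2\le1\}$ if $j=k$. They cover the ball, and their total base volume is $2^{1-j/2}<1$ times that of the unit $k$-ball. So $k=2$ is the only undecided case.
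\end{remark}

\section{Bang's problem for two-level planks}
\label{section:bang}

We finish with a case of Bang's conjecture in which neither the symmetry of the body nor the number of directions is restricted. The case of two directions is treated in~\cite{gardner} and~\cite[Section~7]{akp}.

\begin{definition}
A plank is \emph{two-level} for a polytope $K$ if every vertex of $K$ lies on one of the two supporting hyperplanes of $K$ parallel to the plank.
\end{definition}

Examples are the planks normal to a direction of lattice width one of a lattice polytope, and all planks $\{\alpha\le\sum_{k\in I}x_k\le\beta\}$ for a simplex with barycentric coordinates $x_k$, where $I$ is any nonempty proper set of indices.

\begin{theorem}
\label{theorem:two-level}
If a polytope $K$ is covered by finitely many two-level planks, then their relative widths add up to at least $1$.
\end{theorem}

The last step of the proof is Bang's lemma~\cite{bang}. As in~\cite{ball1991}, it is preceded by an optimization that adapts the Euclidean structure to the planks.

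\begin{proof}
Let $V$ be the vertex set. Write the planks as $\{|f_i-m_i|\le w_i/2\}$, where $f_i$ is affine and $f_i(V)=\{0,1\}$, so that $w_i$ is the relative width. Suppose that $\sum w_i<1$. Widening every plank, we may assume that $w_i>0$, that $\sum w_i=1$, and that the interiors of the planks cover $K$.

For a probability vector $(\lambda_v)_{v\in V}$, put $p_i=\sum_v\lambda_vf_i(v)$ and $q_i=p_i(1-p_i)$. Choose $\lambda$ maximizing $\prod_iq_i^{w_i}$; then all $q_i>0$. Put $g_i=f_i-p_i$. Differentiating the logarithm of the product as $\lambda$ moves towards the point mass at a vertex $v$ gives
\[
\sum_iw_i\,\frac{(1-2p_i)\,g_i(v)}{q_i}\le0 .
\]
Since $f_i(v)\in\{0,1\}$, we have $|g_i(v)|=2q_i+(1-2p_i)g_i(v)$. With $\theta_i=w_i/(2q_i)$, it follows that
\[
\sum_i\theta_i|g_i(v)|\le\sum_iw_i=1\quad\text{for all }v\in V .
\]
Also $\sum_v\lambda_vg_i(v)=0$. So for every choice of signs $\epsilon_i=\pm1$,
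\[
x(\epsilon)=\sum_v\lambda_v\Bigl(1+\sum_i\epsilon_i\theta_ig_i(v)\Bigr)v
\]
is a convex combination of the vertices, and hence lies in $K$.

The matrix $G_{ij}=\sum_v\lambda_vg_i(v)g_j(v)$ is symmetric, $G_{jj}=q_j$, and
\[
f_j(x(\epsilon))=p_j+\sum_i\epsilon_i\theta_iG_{ij}.
\]
Choose the signs to maximize
\[
\frac12\sum_{i,j}\epsilon_i\epsilon_j\theta_i\theta_jG_{ij}+\sum_j\epsilon_j\theta_j(p_j-m_j).
\]
Reversing $\epsilon_j$ does not increase this expression. This means that
\[
\epsilon_j\bigl(f_j(x(\epsilon))-m_j\bigr)\ge\theta_jG_{jj}=\frac{w_j}2\quad\text{for every }j .
\]
Thus $x(\epsilon)\in K$ lies in the interior of no plank, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{akp} A.~Akopyan, R.~Karasev, and F.~Petrov. Bang's problem and symplectic invariants. \emph{J. Symplectic Geom.}, 17(6):1579--1611, 2019. arXiv:1404.0871.

\bibitem{by} E.~Bakaev and A.~Yehudayoff. A note on the affine plank conjecture. arXiv:2602.20290, 2026.

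\bibitem{ball1991} K.~Ball. The plank problem for symmetric bodies. \emph{Invent. Math.}, 104:535--543, 1991.

\bibitem{ball2001} K.~Ball. The complex plank problem. \emph{Bull. London Math. Soc.}, 33(4):433--442, 2001.

\bibitem{bang} T.~Bang. A solution of the ``plank problem''. \emph{Proc. Amer. Math. Soc.}, 2:990--993, 1951.

\bibitem{brendle} S.~Brendle. The isoperimetric inequality for a minimal submanifold in Euclidean space. \emph{J. Amer. Math. Soc.}, 34(2):595--603, 2021.

\bibitem{cabre} X.~Cabr\'e. Elliptic PDE's in probability and geometry: symmetry and regularity of solutions. \emph{Discrete Contin. Dyn. Syst.}, 20(3):425--457, 2008.

\bibitem{clarke} F.~H. Clarke. A classical variational principle for periodic Hamiltonian trajectories. \emph{Proc. Amer. Math. Soc.}, 76:186--188, 1979.

\bibitem{gardner} R.~J. Gardner. Relative width measures and the plank problem. \emph{Pacific J. Math.}, 135(2):299--312, 1988.

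\bibitem{gkp} A.~Glazyrin, R.~Karasev, and A.~Polyanskii. Extensions of polynomial plank covering theorems. arXiv:2211.10886, 2022.

\bibitem{go} E.~D. Gluskin and Y.~Ostrover. Asymptotic equivalence of symplectic capacities. \emph{Comment. Math. Helv.}, 91:131--144, 2016.

\bibitem{ghr} J.~Gutt, M.~Hutchings, and V.~G.~B. Ramos. Examples around the strong Viterbo conjecture. \emph{J. Fixed Point Theory Appl.}, 24, 2022.

\bibitem{hk} P.~Haim-Kislev. On the symplectic size of convex polytopes. \emph{Geom. Funct. Anal.}, 29:440--463, 2019.

\bibitem{hz} H.~Hofer and E.~Zehnder. \emph{Symplectic Invariants and Hamiltonian Dynamics}. Birkh\"auser, 1994.

\bibitem{kadets2004} V.~Kadets. Weak cluster points of a sequence and coverings by cylinders. arXiv:math/0312131, 2003.

\bibitem{kadets2005} V.~Kadets. Coverings by convex bodies and inscribed balls. \emph{Proc. Amer. Math. Soc.}, 133(5):1491--1495, 2005.

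\bibitem{moese} H.~Moese. Przyczynek do problemu A.~Tarskiego ``O stopniu r\'ownowa\.zno\'sci wielok\c at\'ow''. \emph{Parametr}, 2:305--309, 1932.

\end{thebibliography}

\end{document}
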